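\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,paralist,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\brho}{\boldsymbol{\rho}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ob}{\overline{\Omega}}

\title[Large data for the Vlasov-Schr\"odinger-Poisson system]{Large data weak solutions to the Vlasov-Schr\"odinger-Poisson system for generic external potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
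The Vlasov-Schr\"odinger-Poisson system couples infinitely many planar Vlasov equations through a quasistatic Schr\"odinger-Poisson equation. Ben Abdallah and M\'ehats constructed weak solutions in 2004 under a smallness condition that makes this equation uniquely solvable. We remove the smallness condition for a dense $G_\delta$ set of time-dependent external potentials: for each of them, \textit{all} finite energy data launch a global weak solution. Any time-independent potential acquires this property after an arbitrarily small periodic or random fluctuation of the boundary voltage. The proof selects the electric potential as a global maximizer of a non-concave functional, and shows that the maximizer is unique at almost every time because the electron densities are more regular in time than the external potential. For the remaining potentials, including the time-independent ones, we obtain only measure-valued solutions.
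\end{abstract}

\section{Introduction}

\subsection{Model description}
If electrons are trapped in a layer a few de Broglie wavelengths thick, their transversal energy is quantized, while their motion along the layer can still be treated classically \cite{AFS}. The gas then splits into subbands, one for each transversal level. The kinetic description of this situation is due to Ben Abdallah and M\'ehats \cite{BM,BM2}.

Let $\omega\subset\R^2$ be a bounded domain with smooth boundary and outward normal $n_y$. We set $\Omega=\omega\times(0,1)$, $x=(y,z)$ and $\Sigma_\pm=\{(y,v)\in\partial\omega\times\R^2:\pm v\cdot n_y>0\}$. For a real $W\in L^2(0,1)$, let
$$\lambda_1[W]<\lambda_2[W]<\cdots$$
be the Dirichlet eigenvalues of $-\frac12\partial_z^2+W$, and let $\chi_j[W]$ be real normalized eigenfunctions. If $W$ also depends on $t$ and $y$, these variables are parameters.

Given an external potential $V(t,x)$, the distribution $f_j(t,y,v)$ of the $j$-th subband solves
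\begin{equation}\label{vlasov}
\left\{\begin{aligned}
&\partial_tf_j+v\cdot\nabla_yf_j-\nabla_y\lambda_j[U+V]\cdot\nabla_vf_j=0,\\
&f_j|_{t=0}=f_{j,0},\qquad f_j|_{\Sigma_-}=g_j.
\end{aligned}\right.
\end{equation}
We write $\bff=(f_j)_{j\ge1}$, $\rho_j=\int f_j\,dv$, $\brho=(\rho_j)_{j\geq1}$ and
$$\varrho[\brho,W](x)=\sum_{j=1}^\infty\rho_j(y)\,\chi_j[W(y,\cdot)](z)^2 .$$
At each time, the electric potential $U$ solves the Schr\"odinger-Poisson equation
\begin{equation}\label{SP}
\left\{\begin{aligned}
-\Delta U&=\varrho[\brho,U+V]&&\textup{in }\Omega,\\
U&=0&&\textup{on }\partial\omega\times(0,1),\\
\partial_zU&=0&&\textup{on }\omega\times\{0,1\}.
\end{aligned}\right.
\end{equation}

The existence theory for \eqref{vlasov}-\eqref{SP} has so far rested on unique solvability of \eqref{SP}. This holds when $\rho_j(y)$ is non-increasing in $j$, by a convexity argument going back to Nier \cite{Nier}, and it holds for small densities \cite{BM}. Accordingly, large global solutions are known for the model with a single Vlasov equation \cite{BMQ}, and for the drift-diffusion model, where the ordering is built in \cite{BMV}. In \eqref{vlasov}, however, each subband has its own characteristics, and nothing preserves the ordering. The weak solutions of \cite{BM} therefore require a smallness condition on the data. To our knowledge, the existence of weak solutions for general data has remained open.

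\subsection{Statement of the main results}
We use the weighted norm
$$\|\bff\|_*=\sum_{j=1}^\infty\iint_{\omega\times\R^2}(|v|^2+j^2)f_j\,dydv .$$

\begin{assumption}[External potential and data]\label{assumption}\
\begin{enumerate}[$(i)$]
\item $V\in C^1([0,\infty);C^2(\Ob))$.
\item $0\le f_{j,0},g_j\le1$ and $\|\bff_0\|_*<\infty$. For every $T>0$,
$$\sum_{j=1}^\infty\int_0^T\!\!\int_{\Sigma_-}(|v|^2+j^2)\,g_j\,|v\cdot n_y|<\infty .$$
\end{enumerate}
\end{assumption}

\begin{definition}[Weak solutions]\label{def weak}
We say that $\bff$ is transported by the fields $F_j(t,y)$ if $0\le f_j\le1$, each $f_j$ is weakly continuous from $[0,\infty)$ to $L^2(\omega\times\R^2)$, $\|\bff(t)\|_*$ is locally bounded, and
\begin{equation}\label{weak form}
\int_0^\infty\!\!\iint f_j(\partial_t+v\cdot\nabla_y+F_j\cdot\nabla_v)\varphi+\iint f_{j,0}\,\varphi|_{t=0}+\int_0^\infty\!\!\int_{\Sigma_-}g_j\varphi\,|v\cdot n_y|=0
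\end{equation}
for all $\varphi\in C^1_c([0,\infty)\times\overline\omega\times\R^2)$ vanishing on $\Sigma_+$.

A global weak solution is a pair $(\bff,U)$ with $U\in L^\infty_{\rm loc}([0,\infty);W^{2,5/3}(\Omega))$, such that \eqref{SP} holds for a.e.\ $t$ and $\bff$ is transported by $F_j=-\nabla_y\lambda_j[U+V]$.
\end{definition}

Let $H^1_\omega$ be the space of functions in $H^1(\Omega)$ that vanish on $\partial\omega\times(0,1)$. Equation \eqref{SP} is the Euler-Lagrange equation of
$$\cJ(\brho,V;U)=\sum_{j=1}^\infty\int_\omega\rho_j\big(\lambda_j[U+V]-\lambda_j[V]\big)dy-\frac12\int_\Omega|\nabla U|^2dx .$$
Up to its sign and a constant, this is the functional used in \cite{Nier,BM}. Without any ordering of the $\rho_j$, we consider
$$\boxed{\quad h(\brho,V):=\sup\big\{\cJ(\brho,V;U):U\in H^1_\omega\big\},\quad}$$
and we denote the set of maximizers by $\cM(\brho,V)$. The energy is defined by
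$$\mathcal{E}(t)=\sum_{j=1}^\infty\iint\Big(\frac{|v|^2}2+\lambda_j[V(t)]\Big)f_j(t)\,dydv+h(\brho(t),V(t)).$$
For any maximizer $U$, it equals the physical energy of $(\bff(t),U)$, that is, the sum of the longitudinal and transversal kinetic energies, $\int V\varrho$ and $\frac12\int|\nabla U|^2$.

Our condition on $V$ involves the second differences
$$\delta_\tau^2V(t)=V(t+\tau)+V(t-\tau)-2V(t)$$
and the space of potentials generated by voltages on the lateral boundary,
$$\cG=\big\{e\in C^2(\Ob):\ \Delta e=0\textup{ in }\Omega,\ \ \partial_ze=0\textup{ on }\omega\times\{0,1\}\big\}.$$
We write $\langle\sigma,e\rangle=\int_\Omega\sigma e\,dx$.

\begin{definition}[Rough potentials]\label{def rough}
A potential $V\in C^1([0,\infty);C^2(\Ob))$ is called rough if the following holds. Let $T>0$ and $\sigma\in L^2(0,T;L^1(\Omega))$, and suppose that $\langle\sigma(\cdot),e\rangle\ne0$ in $L^2(0,T)$ for some $e\in\cG$. Then there are $\tau_n\to0$ and $a_n>0$ with $\tau_n^{14/13}/a_n\to0$ such that
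$$X_n(t)=a_n^{-1}\mathbf{1}_{(\tau_n,T-\tau_n)}(t)\,\delta^2_{\tau_n}V(t)$$
is bounded in $L^2(0,T;C(\Ob))$ and
$$\limsup_{n\to\infty}\int_0^T|\langle\sigma(t),X_n(t)\rangle|\,dt>0.$$
\end{definition}

Our first result imposes no restriction on the size of the data or on the order of the subbands.

\begin{theorem}[Global weak solutions for large data]\label{thm weak}
Let $V$ be rough. Then, for all data as in Assumption \ref{assumption}, the system \eqref{vlasov}-\eqref{SP} has a global weak solution $(\bff,U)$. For a.e.\ $t$, $U(t)$ is the unique element of $\cM(\brho(t),V(t))$. If $V\geq0$, then for all $t\geq0$,
\begin{equation}\label{energy inequality}
\begin{aligned}
\mathcal{E}(t)\le\mathcal{E}(0)&+\sum_{j=1}^\infty\int_0^t\!\!\int_{\Sigma_-}\Big(\frac{|v|^2}2+\lambda_j[V]\Big)g_j|v\cdot n_y|\\
&+\int_0^t\big\langle\varrho[\brho,U+V],\partial_tV\big\rangle ds .
\end{aligned}
\end{equation}
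\end{theorem}

Next, we show that most potentials are rough. Fix a sequence $(e_k)_{k\geq1}$ that is dense in the unit sphere of $\cG$ for the $C^2$ norm.

\begin{theorem}[Roughness is generic]\label{thm generic}
Let $V_0\in C^2([0,\infty);C^2(\Ob))$, for instance any time-independent $V_0\in C^2(\Ob)$. Let $0<\beta<\frac1{13}$.
\begin{enumerate}[$(1)$]
\item (Baire category) Let $\mathcal{X}=C^2(\Ob)$ or $\mathcal{X}=\cG$. Then $V_0+W$ is rough for all $W$ in a dense $G_\delta$ subset of the Fr\'echet space $C^1([0,\infty);\mathcal{X})$.
\item (A periodic perturbation) Let $\tau_n=2^{-n^2}$, and let $k(n)$ take every value in $\mathbb{N}$ infinitely often. Then $V_0+\epsilon W$ is rough for every $\epsilon\ne0$, where
$$W(t)=\sum_{n=1}^\infty\tau_n^{1+\beta}\cos(\pi t/\tau_n)\,e_{k(n)} .$$
\item (A random perturbation) Let $B_k$ be independent fractional Brownian motions with Hurst index $\beta$. Then, almost surely, $V_0+\epsilon Z$ is rough for every $\epsilon\ne0$, where
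$$Z(t)=\sum_{k=1}^\infty2^{-k}e_k\int_0^tB_k(s)\,ds .$$
\end{enumerate}
\end{theorem}

For an arbitrary potential, we solve the system with the force averaged over the maximizers.

\begin{theorem}[Measure-valued solutions]\label{thm mv}
Under Assumption \ref{assumption}, there exist $\bff$ and a measurable family $(m_t)_{t\geq0}$ of probability measures on $H^1_\omega$ such that $m_t$ is concentrated on $\cM(\brho(t),V(t))$ for a.e.\ $t$, and $\bff$ is transported by
$$F_j(t)=-\int\nabla_y\lambda_j[U+V(t)]\,m_t(dU).$$
If $V\ge0$, then \eqref{energy inequality} holds with its last integrand averaged over $m_s$.
\end{theorem}

\begin{remark}[What remains open]
We do not solve the large data problem for every potential. A potential that is $C^2$ in time is never rough, so for time-independent $V$ we prove only Theorem \ref{thm mv}. We make no claim about uniqueness, and the exponent $\frac1{13}$ is not optimized.
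\end{remark}

\begin{remark}[Specular reflection]
The results also hold with specular reflection in place of inflow. In that case $g_j=0$, and the test functions in \eqref{weak form} are those invariant under $v\mapsto v-2(v\cdot n_y)n_y$ on $\partial\omega$. Lemma \ref{linear} holds for such functions by \cite{Mischler}, and every function to which we apply it is of this type.
\end{remark}

\subsection{Idea of the proof}
A maximizer exists for all densities. The trouble lies in its dependence on time.

\begin{remark}[Difficulties for large data]\label{difficulties}\
\begin{enumerate}[$(i)$]
\item (No compactness in time) Equation \eqref{SP} contains no time derivative. Unless it is uniquely solvable, approximate potentials may oscillate between different solutions, however well the densities converge.
\item (Sliding) Such oscillations cannot be excluded by the energy alone. Consider $\xi''=-u$, where $u$ maximizes $\xi u$ over $\{-1,1\}$. Since $\frac12|\xi'|^2+|\xi|$ is conserved, the data $\xi(0)=\xi'(0)=0$ force $\xi\equiv0$. Thus only the average of the two maximizers gives a solution.
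\end{enumerate}
\end{remark}

We proceed in three steps.
\begin{enumerate}[(\textup{Step }1)]
\item We replace the maximum by a soft maximum over finitely many potentials. This preserves the energy balance. In the limit, it gives a relaxed solution in the spirit of Filippov \cite{Filippov} (Proposition \ref{prop relaxed}).
\item At a time when two maximizers have different charge densities, $h$ has a convex corner as a function of $V$. A fluctuation of $V$ across the corner makes a positive contribution to $\delta_\tau^2h$, whereas the time integral of $\delta_\tau^2h$ is only $O(\tau^2)$. The densities cannot compensate, because the conservation laws limit their contribution to $O(\tau^{14/13})$. Hence, for rough $V$, the charge densities of all maximizers agree when tested against $\cG$ (Proposition \ref{prop unique}).
\item Such maximizers have the same Cauchy data on the lateral boundary. They therefore coincide, by unique continuation (Proposition \ref{prop static}).
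\end{enumerate}
The principle that a generic irregular perturbation can restore solvability comes from regularization by noise; see Galeati and Gubinelli \cite{GG}. Definition \ref{def rough} is a second order relative of the true roughness of Friz and Shekhar \cite{FS}. We use no result from these two works.

\subsection{Organization of the paper}
Section \ref{sec basic} collects estimates that are uniform in the subband index. Section \ref{sec static} treats the problem at a fixed time. Steps 1 and 2 are carried out in Sections \ref{sec relaxed} and \ref{sec second}. The main results are proved in Section \ref{sec main}.

\section{Basic estimates for densities and subband energies}\label{sec basic}

We write
$$q_j=\int vf_j\,dv,\qquad\bar\rho=\sum_{j=1}^\infty\rho_j,\qquad\bar q=\sum_{j=1}^\infty\int|v|f_j\,dv.$$

\begin{lemma}[Density and current]\label{moments}
If $0\le f_j\le1$, then
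$$\|\bar\rho\|_{L^{5/3}(\omega)}\lesssim\|\bff\|_*^{3/5},\qquad\|\bar q\|_{L^{5/4}(\omega)}\lesssim\|\bff\|_*^{4/5}.$$
\end{lemma}

\begin{proof}
Let $b(y)=\sum_j\int(|v|^2+j^2)f_j\,dv$. Splitting at $|v|^2+j^2=r^2$ gives $\bar\rho\le\pi r^3+b/r^2$ and $\bar q\le\pi r^4+b/r$. Take $r=b^{1/5}$.
\end{proof}

The next lemma is classical; see \cite[Chapter 2]{PT} and \cite[Lemma 2.4]{BM}.

\begin{lemma}[One-dimensional spectral estimates]\label{spectral}
The function $\lambda_j$ is $C^1$ on $L^2(0,1)$, with gradient $\chi_j[W]^2$. If $\|W\|_{L^2},\|W'\|_{L^2}\le A$, then
$$\|\chi_j[W]\|_{L^\infty}\le C,\qquad\big\|\chi_j[W]^2-\chi_j[W']^2\big\|_{L^\infty}\le C\|W-W'\|_{L^1},$$
where $C$ depends only on $A$ and not on $j$.
\end{lemma}

Integrating the gradient along a segment, we obtain
\begin{equation}\label{lip}
|\lambda_j[W]-\lambda_j[W']|\le\|W-W'\|_{L^\infty}
\end{equation}
and, on bounded subsets of $L^2(0,1)$,
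\begin{equation}\label{taylor}
\Big|\lambda_j[W']-\lambda_j[W]-\int_0^1(W'-W)\chi_j[W]^2dz\Big|\le C\|W'-W\|_{L^\infty}^2 .
\end{equation}
For $W\in H^1(\Omega)\cap L^\infty(\Omega)$, the chain rule gives
\begin{equation}\label{chain}
\nabla_y\lambda_j[W]=\int_0^1\nabla_yW\,\chi_j[W]^2dz .
\end{equation}

Let $P\varrho\in H^1_\omega$ be the solution of $-\Delta U=\varrho$ with the boundary conditions in \eqref{SP}. By even reflection in $z$ and elliptic regularity \cite[Chapter 9]{GT}, $P$ is bounded from $L^{5/3}(\Omega)$ to $W^{2,5/3}(\Omega)\subset C^{0,1/5}(\Ob)$. It also maps $C_c^\infty(\Omega)$ into $C^\infty(\Ob)$. The set
$$\cK_R=\big\{P\varrho:\|\varrho\|_{L^{5/3}(\Omega)}\le R\big\}$$
is compact in $H^1(\Omega)\cap C(\Ob)$, and we give it this topology. We abbreviate
$$\Lambda_j(U,V)=\lambda_j[U+V]-\lambda_j[V].$$
For $U\in\cK_R$, this function of $y$ is continuous and vanishes on $\partial\omega$.

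\begin{lemma}[Regularity of the subband energies]\label{subband}
Let $U\in\cK_R$ and $\|V\|_{C^2},\|V'\|_{C^2}\le A$. Set $G(y)=1+\|\nabla_yU(y,\cdot)\|_{L^1(0,1)}$. The following hold with $C=C(R,A,\omega)$.
\begin{enumerate}[$(1)$]
\item $\|G\|_{L^{10}(\omega)}\le C$ and $|\nabla_y\lambda_j[U+V]|+|\nabla_y\Lambda_j(U,V)|\le CG$.
\item $|\nabla_y\Lambda_j(U,V)-\nabla_y\Lambda_j(U,V')|\le CG\,\|V-V'\|_{C^1}$.
\item For $0<\epsilon<1$, there are vector fields $\Phi_j\in C_c^\infty(\omega)$ such that
$$\sup_j\|\Phi_j\|_{C^1}\le C\epsilon^{-6/5},\qquad\Big\|\sup_j|\nabla_y\Lambda_j(U,V)-\Phi_j|\Big\|_{L^5(\omega)}\le C\epsilon^{1/10}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $G$ is bounded in $W^{1,5/3}(\omega)\subset L^{10}(\omega)$. Hence (1) and (2) follow from \eqref{chain} and Lemma \ref{spectral}.

For (3), let $\omega_\epsilon=\{y\in\omega:\operatorname{dist}(y,\partial\omega)>\epsilon\}$, let $\eta_\epsilon$ be a standard mollifier, and put
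$$\Phi_j=\eta_\epsilon*(\mathbf{1}_{\omega_{2\epsilon}}\nabla_y\Lambda_j).$$
The $C^1$ bound follows from (1) and $\|\eta_\epsilon\|_{W^{1,10/9}}\lesssim\epsilon^{-6/5}$.

For $y\in\omega_\epsilon$ and $|\zeta|\le\epsilon$, the formula \eqref{chain}, Lemma \ref{spectral} and the H\"older continuity of $U$ give
$$|\nabla_y\Lambda_j(y+\zeta)-\nabla_y\Lambda_j(y)|\le CD_\zeta(y)+C\epsilon^{1/5}G(y),$$
where $D_\zeta(y)=\|\nabla_yU(y+\zeta,\cdot)-\nabla_yU(y,\cdot)\|_{L^1(0,1)}$. On $\omega_\epsilon$ we have $\|D_\zeta\|_{L^1}\le C\epsilon$ and $\|D_\zeta\|_{L^{10}}\le C$, so $\|D_\zeta\|_{L^5}\le C\epsilon^{1/9}$. Averaging in $\zeta$ proves the required bound on $\omega_{3\epsilon}$.

On $\omega\setminus\omega_{3\epsilon}$, the error is at most $C(G+\eta_\epsilon*(\mathbf{1}_\omega G))$. This function is bounded in $L^{10}$, and the set has measure $O(\epsilon)$. H\"older's inequality then gives the bound $C\epsilon^{1/10}$.
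\end{proof}

\section{The quasistatic problem: maximizers and unique continuation}\label{sec static}

In this section, time is fixed.

\begin{proposition}[Structure of the maximizers]\label{prop static}
Let $\rho_j\geq0$, $V\in C(\Ob)$ and $\|\bar\rho\|_{L^{5/3}}+\|V\|_{L^\infty}\le A$.
\begin{enumerate}[$(1)$]
\item (Existence) The set $\cM(\brho,V)$ is nonempty. Its elements solve \eqref{SP} and belong to $\cK_R$, where $R$ depends only on $A$ and $\omega$.
\item (Unique continuation) Suppose that $U,U'\in\cM(\brho,V)$ satisfy
$$\big\langle\varrho[\brho,U+V]-\varrho[\brho,U'+V],e\big\rangle=0\quad\textup{for all }e\in\cG.$$
Then $U=U'$.
\end{enumerate}
\end{proposition}

We use the orthonormal basis $c_0=1$, $c_k=\sqrt2\cos(\pi kz)$ of $L^2(0,1)$, and we write $u_k(y)=\int_0^1uc_k\,dz$. We also write $L^p_yL^r_z=L^p(\omega;L^r(0,1))$.

\subsection{A Carleman estimate}
The following is an elementary estimate of the type introduced in \cite{KRS}.

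\begin{lemma}[Carleman estimate]\label{carleman}
Let $w\in L^\infty(\Omega)$ and $S\in L^{5/4}_yL^2_z$. Suppose that the zero extensions of $w_k$ and $S_k$ satisfy $(-\Delta_y+\pi^2k^2)w_k=S_k$ in $\R^2$ for all $k\ge0$. Then, for all $L>0$,
$$\|e^{Ly_1}w\|_{L^5_yL^2_z}\le C_\omega L^{-2/5}\|e^{Ly_1}S\|_{L^{5/4}_yL^2_z}.$$
\end{lemma}

\begin{proof}
We take the Fourier transform in $y_2$, with dual variable $\eta$, and set $\kappa=(\eta^2+\pi^2k^2)^{1/2}$. Then $(-\partial_1^2+\kappa^2)\hat w_k=\hat S_k$. Since $\hat w_k$ has compact support in $y_1$, we have $\hat w_k=E*\hat S_k$ for any fundamental solution $E$. We choose
$$E(s)=\frac{e^{-\kappa|s|}}{2\kappa}\quad\textup{if }\kappa\ge L,\qquad E(s)=\mathbf{1}_{\{s<0\}}\frac{\sinh(\kappa s)}{\kappa}\quad\textup{if }\kappa<L.$$
In both cases, $e^{Ls}|E(s)|\le(2\max\{L,|\eta|\})^{-1}$. Therefore,
$$e^{Ly_1}\|\hat w(y_1,\eta)\|_{\ell^2_k}\le\frac1{2\max\{L,|\eta|\}}\int_\R e^{Ls}\|\hat S(s,\eta)\|_{\ell^2_k}\,ds .$$
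The factor in front of the integral has $L^{5/3}_\eta$ norm $CL^{-2/5}$. We take the $L^{5/4}_\eta$ norm, use H\"older's inequality, and apply the Hausdorff-Young inequality for $\ell^2$-valued functions on both sides. This gives
$$e^{Ly_1}\|w(y_1,\cdot)\|_{L^5_{y_2}L^2_z}\le CL^{-2/5}\int_\R e^{Ls}\|S(s,\cdot)\|_{L^{5/4}_{y_2}L^2_z}\,ds .$$
The lemma follows because $\omega$ is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{prop static}}
(1) The one-dimensional Gagliardo-Nirenberg inequality and H\"older's inequality give
$$\|U\|_{L^{5/2}_yL^\infty_z}\lesssim\|U\|_{L^{10/3}(\Omega)}^{1/2}\|U\|_{H^1(\Omega)}^{1/2}.$$
Thus, $H^1_\omega$ embeds compactly in $L^{5/2}_yL^\infty_z$. By \eqref{lip}, the first term of $\cJ$ is then weakly sequentially continuous and bounded by $C\|\nabla U\|_{L^2}$. Hence a maximizer $U$ exists. By Lemma \ref{spectral}, \eqref{lip} and dominated convergence,
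$$\int_\Omega\nabla U\cdot\nabla\varphi\,dx=\int_\Omega\varrho\varphi\,dx\quad\textup{for all }\varphi\in H^1_\omega,\qquad\varrho=\varrho[\brho,U+V].$$

It follows that $U_k\in H^1_0(\omega)$ solves $(-\Delta_y+\pi^2k^2)U_k=\varrho_k$, where $|\varrho_k|\le\sqrt2\bar\rho$. For $k=0$, elliptic regularity gives $\|U_0\|_{L^\infty}\le CA$. For $k\ge1$, the fundamental solution of $-\Delta_y+\pi^2k^2$ in $\R^2$ has $L^{5/2}$ norm $Ck^{-4/5}$. By the maximum principle, $\|U_k\|_{L^\infty}\le CAk^{-4/5}$.

These bounds are square summable, so $\|U\|_{L^\infty_yL^2_z}\le CA$. Lemma \ref{spectral} now gives $0\le\varrho\le C(A)\bar\rho$. Hence $U=P\varrho\in\cK_R$.

(2) Let $w=U-U'$ and $S=-\Delta w$. By Lemma \ref{spectral},
\begin{equation}\label{S bound}
\|S(y,\cdot)\|_{L^2(0,1)}\le C\bar\rho(y)\|w(y,\cdot)\|_{L^2(0,1)} .
\end{equation}
Given $k\geq0$ and $\varphi\in C_c^\infty(\R^2)$, let $\theta\in C^\infty(\overline\omega)$ solve $(-\Delta_y+\pi^2k^2)\theta=0$ with $\theta=\varphi$ on $\partial\omega$. Then $\theta c_k\in\cG$, so $\int_\omega S_k\theta=0$ by hypothesis. Since $w_k$ and $\varphi-\theta$ vanish on $\partial\omega$, we obtain
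$$\int_\omega w_k(-\Delta_y+\pi^2k^2)\varphi=\int_\omega S_k(\varphi-\theta)=\int_\omega S_k\varphi .$$
Thus Lemma \ref{carleman} applies. Together with \eqref{S bound}, it yields
$$\|e^{Ly_1}w\|_{L^5_yL^2_z}\le CL^{-2/5}\|\bar\rho\|_{L^{5/3}}\|e^{Ly_1}w\|_{L^5_yL^2_z}.$$
Taking $L$ large, we conclude that $w=0$. \qed

\section{Relaxation of the constraint: measure-valued solutions}\label{sec relaxed}

Here we carry out Step 1. Roughness plays no role.

\begin{proposition}[Relaxed solutions on a bounded interval]\label{prop relaxed}
For every $T>0$, the conclusion of Theorem \ref{thm mv} holds on $[0,T]$.
\end{proposition}

\subsection{The linear Vlasov equation}
We use the standard theory of the inflow problem \cite{Bardos,Mischler} in the following form, where $\langle v\rangle=(1+|v|^2)^{1/2}$.

\begin{lemma}[Linear problem]\label{linear}
Let $F_j\in C([0,T]\times\overline\omega)$ be Lipschitz in $y$, uniformly in $t$. Then \eqref{weak form} has a unique bounded solution on $[0,T]$. It satisfies $0\le f_j\le1$ and $f_j\in C([0,T];L^1)$, and it has bounded second velocity moments. Moreover,
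\begin{equation}\label{green}
\begin{aligned}
\iint f_j\psi\,\Big|_{t}\le\iint f_{j,0}\,\psi|_{t=0}&+\int_0^t\!\!\int_{\Sigma_-}g_j\psi\,|v\cdot n_y|\\
&+\int_0^t\!\!\iint f_j(\partial_t+v\cdot\nabla_y+F_j\cdot\nabla_v)\psi
\end{aligned}
\end{equation}
for every $C^1$ function $\psi\ge0$ with $|\psi|+|\partial_t\psi|+\langle v\rangle|\nabla_y\psi|+|\nabla_v\psi|\lesssim\langle v\rangle^2$. If $\psi$ vanishes for $y\in\partial\omega$, then equality holds, with no sign condition on $\psi$.
\end{lemma}

The inequality \eqref{green} is Green's formula with the outgoing flux dropped.

\subsection{A smoothed problem}
Fix $R>0$, to be chosen later. Let $U_1=0,U_2,U_3,\dots$ be a dense sequence in $\cK_R$ consisting of functions in $C^\infty(\Ob)$. For $N\ge1$ and a given $\bff$, define
\begin{equation}\label{softmax}
K_i(t)=\cJ(\brho(t),V(t);U_i),\qquad h_N=\frac1N\log\sum_{i=1}^Ne^{NK_i},\qquad p_i=e^{N(K_i-h_N)}.
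\end{equation}
Then $p=(p_1,\dots,p_N)$ is a probability vector. Since $\sum_ip_iK_i=h_N+\frac1N\sum_ip_i\log p_i$, we have
\begin{equation}\label{softmax bounds}
0\le\max_{i\le N}K_i\le h_N\le\sum_{i=1}^Np_iK_i+\frac{\log N}N .
\end{equation}

\begin{lemma}[Approximate solutions]\label{approximate}
For every $N$, there exists $\bff^N$ that is transported on $[0,T]$ by
\begin{equation}\label{force N}
F_j=-\sum_{i=1}^Np_i(t)\nabla_y\lambda_j[U_i+V],
\end{equation}
where $p$ is computed from $\bff^N$ by \eqref{softmax}. Moreover, $\sup_{t\le T}\|\bff^N(t)\|_*\le A_0$, with $A_0$ independent of $N$ and $R$.
\end{lemma}

\begin{proof}
\textbf{Step 1 (Fixed point).} Let $p$ be any continuous path of probability vectors. By \eqref{chain} and Lemma \ref{spectral}, the fields \eqref{force N} are bounded and Lipschitz in $y$, uniformly in $j$, $t$ and $p$. Let $\bff$ be given by Lemma \ref{linear}.

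Taking $\psi=1$ in \eqref{green}, we see that $\sum_jj^2\|\rho_j(t)\|_{L^1}$ is bounded by the data alone. Taking $\psi=\langle v\rangle$, we bound $\|\bar q(t)\|_{L^1}$ independently of $p$. The choice $\psi=\Lambda_j(U_i,V)$ gives
\begin{equation}\label{dK}
K_i'=\sum_{j=1}^\infty\int_\omega q_j\cdot\nabla_y\Lambda_j(U_i,V)+\rho_j\,\partial_t\Lambda_j(U_i,V)\,dy .
\end{equation}
Hence the $K_i$ are Lipschitz, uniformly in $p$, and so is the new path $\tilde p$ defined from them by \eqref{softmax}.

If $p^{(n)}\to p$ uniformly, the corresponding $f_j^{(n)}$ converge weakly-$*$ to $f_j$, by uniqueness in Lemma \ref{linear}. By the moment bounds, $K_i^{(n)}\to K_i$ in distributions, and therefore uniformly. Thus $p\mapsto\tilde p$ is continuous and compact, and Schauder's theorem provides a fixed point.

\textbf{Step 2 (Energy bound).} Choose $c\ge0$ with $V+c\ge0$ on $[0,T]\times\Omega$, taking $c=0$ if $V\geq0$. Set
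$$\psi_j=\frac{|v|^2}2+\lambda_j[V]+c.$$
By \eqref{lip}, $\frac12(|v|^2+j^2)\le\psi_j\le C(|v|^2+j^2)$. Furthermore,
$$(\partial_t+v\cdot\nabla_y+F_j\cdot\nabla_v)\psi_j=\partial_t\lambda_j[V]-\sum_{i=1}^Np_i\,v\cdot\nabla_y\Lambda_j(U_i,V).$$
At the fixed point, $h_N'=\sum_ip_iK_i'$. We sum \eqref{green} over $j$ and add $h_N$. By \eqref{dK}, the terms containing $q_j$ cancel, and we obtain
\begin{equation}\label{energy N}
\begin{aligned}
\bigg[\sum_{j=1}^\infty\iint\psi_jf^N_j+h_N\bigg]_0^t&\le\sum_{j=1}^\infty\int_0^t\!\!\int_{\Sigma_-}\psi_jg_j|v\cdot n_y|\\
&\quad+\int_0^t\sum_{i=1}^Np_i\big\langle\varrho[\brho^N,U_i+V],\partial_tV\big\rangle ds.
\end{aligned}
\end{equation}
The last integrand is at most $\|\partial_tV\|_{L^\infty}\|\bar\rho^N\|_{L^1}$, which is bounded by the data. By \eqref{softmax bounds}, $h_N(t)\ge0$ and $h_N(0)\le h(\brho(0),V(0))+1$. This gives $A_0$.
\end{proof}

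\subsection{Proof of Proposition \ref{prop relaxed}}
By Lemma \ref{moments} and Proposition \ref{prop static}, we can choose $R$ so that $\cM(\brho,V(t))\subset\cK_R$ whenever $0\le f_j\le1$, $\|\bff\|_*\le A_0$ and $t\le T$. There is no circularity, since $A_0$ does not depend on $R$.

By Lemma \ref{subband}, the fields \eqref{force N} are bounded in $L^{10}(\omega)$, uniformly in $N$ and $t$. Thus $t\mapsto\iint f_j^N\varphi$ is Lipschitz uniformly in $N$, for each $\varphi\in C_c^\infty(\omega\times\R^2)$. Along a subsequence, for every $j$,
$$f_j^N(t)\rightharpoonup f_j(t)\quad\textup{in }L^2(\omega\times\R^2),\textup{ uniformly in }t\in[0,T].$$
The limit is weakly continuous, and it satisfies $0\le f_j\le1$ and $\|\bff(t)\|_*\le A_0$. Let $m^N_t=\sum_ip_i(t)\delta_{U_i}$. Along a further subsequence, the measures $dt\,m_t^N(dU)$ on the compact space $[0,T]\times\cK_R$ converge weakly to a measure $dt\,m_t(dU)$.

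We claim that the three functions
$$\cJ(\brho^N(t),V(t);U),\qquad\big\langle\varrho[\brho^N(t),U+V(t)],\partial_tV(t)\big\rangle,$$
$$\iint f_j^N(t)\,\nabla_y\lambda_j[U+V(t)]\cdot\nabla_v\varphi(t)\,dydv,$$
where $\varphi$ is a test function as in \eqref{weak form}, converge uniformly in $(t,U)\in[0,T]\times\cK_R$ to the corresponding continuous functions for $\bff$. Indeed, the bound $A_0$ makes the contribution of large $j$ and large $|v|$ uniformly small. What remains is a finite sum of pairings of $f_j^N(t)$ with functions in $L^2$. These functions depend continuously on $(t,U)$, by Lemma \ref{spectral} and \eqref{chain}, and so they range over a compact subset of $L^2$. This proves the claim.

By the claim for the third function, we can pass to the limit in \eqref{weak form}. Hence $\bff$ is transported by the averaged fields.

Write $h(t)=h(\brho(t),V(t))$. By the claim for the first function, the density of $(U_i)$ and the choice of $R$, we have $\max_{i\le N}K_i(t)\to h(t)$ uniformly. Then \eqref{softmax bounds} shows that $h_N\to h$ and
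$$\int_0^T\!\!\int\big(h(t)-\cJ(\brho(t),V(t);U)\big)\,m_t(dU)\,dt=0 .$$
The integrand is nonnegative, so $m_t$ is concentrated on the maximizers for a.e.\ $t$.

Finally, if $V\ge0$, we pass to the limit in \eqref{energy N} with $c=0$. We use weak lower semicontinuity on the left and the claim for the second function on the right. This gives the energy inequality. \qed

\section{Second differences in time: uniqueness of the maximizer}\label{sec second}

We now show that a rough potential rules out the sliding described in Remark \ref{difficulties}. Throughout this section, $\bff$ is transported by fields $F_j$ such that
\begin{equation}\label{force bound}
\operatorname*{ess\,sup}_{0\le t\le T}\Big\|\sup_j|F_j(t,\cdot)|\Big\|_{L^{10}(\omega)}<\infty .
\end{equation}

\begin{proposition}[Uniqueness at almost every time]\label{prop unique}
If $V$ is rough, then $\cM(\brho(t),V(t))$ is a single point for a.e.\ $t\in[0,T]$.
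\end{proposition}

By Proposition \ref{prop static}, we may fix $R$ such that $\cK_R$ contains all maximizers for all $t\le T$. For $U\in\cK_R$, we set
$$k_U(t)=\cJ(\brho(t),V(t);U),\qquad\sigma_U(t)=\varrho[\brho(t),U+V(t)]-\varrho[\brho(t),V(t)].$$
Constants below are independent of $U$, $t$ and $\tau$.

\subsection{Expansion of the functional along a solution}

\begin{lemma}[Second differences]\label{expansion}
The functions $k_U$, $U\in\cK_R$, are uniformly Lipschitz on $[0,T]$. For $0<\tau<1$ and $\tau\le t\le T-\tau$,
$$\big|\delta_\tau^2k_U(t)-\langle\sigma_U(t),\delta_\tau^2V(t)\rangle\big|\le C\tau^{14/13}.$$
\end{lemma}

\begin{proof}
Since the second velocity moments are bounded, \eqref{weak form} implies
$$\partial_t\rho_j+\operatorname{div}q_j=0,\qquad\partial_tq_j+\operatorname{div}\int v\otimes v\,f_j\,dv=\rho_jF_j$$
in distributions on $(0,T)\times\omega$, and $\rho_j$ and $q_j$ are weakly continuous in time. The first equation gives
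\begin{equation}\label{continuity}
\int_\omega(\rho_j(t)-\rho_j(s))\psi\,dy=\int_s^t\!\!\int_\omega q_j\cdot\nabla\psi\,dy\,dr\quad\textup{for }\psi\in W^{1,10}_0(\omega).
\end{equation}
By Lemma \ref{moments} and \eqref{force bound}, the second equation gives
\begin{equation}\label{momentum}
\bigg|\sum_{j=1}^\infty\int_\omega(q_j(t)-q_j(s))\cdot\Phi_j\,dy\bigg|\le C|t-s|\sup_j\|\Phi_j\|_{C^1}
\end{equation}
for $\Phi_j\in C_c^\infty(\omega)$.

Write $\Lambda_j(t)=\Lambda_j(U,V(t))$. By Lemma \ref{subband} (1), this function belongs to $W_0^{1,10}(\omega)$. The Lipschitz bound for $k_U$ follows from \eqref{lip}, \eqref{continuity}, Lemma \ref{subband} (1) and the bound on $\|\bar q\|_{L^{5/4}}$.

Next, we decompose $\delta_\tau^2k_U(t)=I+II+III$, where
\begin{align*}
I&=\sum_j\int_\omega\rho_j(t)\,\delta_\tau^2\Lambda_j(t)\,dy,\\
II&=\sum_\pm\sum_j\int_\omega\big(\rho_j(t\pm\tau)-\rho_j(t)\big)\big(\Lambda_j(t\pm\tau)-\Lambda_j(t)\big)dy,\\
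III&=\sum_j\int_\omega\Lambda_j(t)\,\delta_\tau^2\rho_j(t)\,dy .
\end{align*}
Since $V$ is Lipschitz in time, \eqref{taylor} gives
$$I=\langle\sigma_U(t),\delta_\tau^2V(t)\rangle+O(\tau^2).$$
By \eqref{continuity} and Lemma \ref{subband} (2),
$$|II|\le C\tau^2\sup_s\|\bar q(s)\|_{L^{5/4}}\|G\|_{L^5}\le C\tau^2.$$
Finally, \eqref{continuity} gives
$$III=\int_t^{t+\tau}\sum_j\int_\omega\big(q_j(s)-q_j(s-\tau)\big)\cdot\nabla_y\Lambda_j(t)\,dy\,ds .$$
We replace $\nabla_y\Lambda_j(t)$ by the field $\Phi_j$ of Lemma \ref{subband} (3). We estimate the error by H\"older's inequality and the main term by \eqref{momentum}. This yields
$$|III|\le C\tau\big(\epsilon^{1/10}+\tau\epsilon^{-6/5}\big).$$
The choice $\epsilon=\tau^{10/13}$ completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop unique}}
We first note that if $u$ is Lipschitz on $[a-\tau,b+\tau]$, then
\begin{equation}\label{telescope}
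\bigg|\int_a^b\delta_\tau^2u\,dt\bigg|\le2\operatorname{Lip}(u)\,\tau^2 .
\end{equation}
Indeed, the integral equals $\int_{b-\tau}^bD\,dt-\int_{a-\tau}^aD\,dt$, where $D(t)=u(t+\tau)-u(t)$.

By Lemma \ref{expansion}, $h(t)=\max_{U\in\cK_R}k_U(t)$ is Lipschitz. Since $k_U(t)$ is continuous in $(t,U)$, the map $t\mapsto\cM(\brho(t),V(t))$ has closed graph in $[0,T]\times\cK_R$. It therefore has a sequence of measurable selections whose values are dense in $\cM(\brho(t),V(t))$ for every $t$ \cite[Chapter III]{CV}. It suffices to show that any two measurable selections $U^1,U^2$ agree almost everywhere.

Set $\sigma^i(t)=\sigma_{U^i(t)}(t)$. These functions are bounded in $L^{5/3}(\Omega)$ and weakly measurable, so they belong to $L^\infty(0,T;L^{5/3}(\Omega))$. For $U=U^i(t)$, we have $h(t)=k_U(t)$ and $h(t\pm\tau)\ge k_U(t\pm\tau)$. Thus, by Lemma \ref{expansion},
$$\delta_\tau^2h(t)\ge\langle\sigma^i(t),\delta_\tau^2V(t)\rangle-C\tau^{14/13},\qquad i=1,2.$$
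We take the larger of the two right hand sides, integrate over $(\tau,T-\tau)$, and apply \eqref{telescope} to $h$. This gives
\begin{equation}\label{key}
\int_\tau^{T-\tau}\big|\langle\sigma^1-\sigma^2,\delta_\tau^2V\rangle\big|\,dt\le C\tau^{14/13}-\int_\tau^{T-\tau}\langle\sigma^1+\sigma^2,\delta_\tau^2V\rangle\,dt .
\end{equation}

Suppose that $\langle\sigma^1-\sigma^2,e\rangle\neq0$ in $L^2(0,T)$ for some $e\in\cG$. Let $\tau_n$, $a_n$ and $X_n$ be given by Definition \ref{def rough} for $\sigma=\sigma^1-\sigma^2$. We claim that
$$\int_0^T\langle s(t),X_n(t)\rangle\,dt\to0\quad\textup{for every }s\in L^2(0,T;L^1(\Omega)).$$
If $s$ is a step function, the integral is $O(\tau_n^2/a_n)$ by \eqref{telescope}. The general case follows by density, since $X_n$ is bounded in $L^2(0,T;C(\Ob))$.

Dividing \eqref{key} with $\tau=\tau_n$ by $a_n$, we obtain
$$\int_0^T|\langle\sigma^1-\sigma^2,X_n\rangle|\,dt\to0.$$
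This contradicts Definition \ref{def rough}. Since $\cG$ is separable, we conclude that, for a.e.\ $t$,
$$\big\langle\varrho[\brho(t),U^1(t)+V(t)]-\varrho[\brho(t),U^2(t)+V(t)],e\big\rangle=0\quad\textup{for all }e\in\cG.$$
Proposition \ref{prop static} (2) gives $U^1(t)=U^2(t)$. \qed

\section{Global solutions and generic potentials: Proof of the main results}\label{sec main}

\subsection{Proof of Theorems \ref{thm mv} and \ref{thm weak}}
We apply Proposition \ref{prop relaxed} successively on $[0,1],[1,2],\dots$. This is possible because the state at the end of each interval again satisfies Assumption \ref{assumption}. By weak continuity, the concatenation satisfies \eqref{weak form}, and the energy inequalities add up. This proves Theorem \ref{thm mv}.

On each $[0,T]$, the measures $m_t$ are concentrated on a fixed $\cK_R$. By Lemma \ref{subband} (1) and Minkowski's inequality, the averaged fields satisfy \eqref{force bound}. If $V$ is rough, Proposition \ref{prop unique} shows that $m_t=\delta_{U(t)}$ for a.e.\ $t$, where $U(t)$ is the unique maximizer.

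The map $t\mapsto U(t)$ is measurable, and it is locally bounded in $W^{2,5/3}(\Omega)$. By Proposition \ref{prop static} (1), $U(t)$ solves \eqref{SP}. Hence $(\bff,U)$ is a global weak solution, and it satisfies \eqref{energy inequality} if $V\geq0$. This proves Theorem \ref{thm weak}. \qed

\subsection{Proof of Theorem \ref{thm generic}}
Roughness is preserved under multiplication by $\epsilon\ne0$. It is also preserved under addition of $V_0$, because $\delta_{\tau_n}^2V_0=O(\tau_n^2)=o(a_n)$. We may therefore take $V_0=0$ and $\epsilon=1$. Note also that if $\sigma$ is as in Definition \ref{def rough}, then $\langle\sigma,e_k\rangle\neq0$ in $L^2(0,T)$ for some $k$.

\subsubsection{Baire category}
For $k,N\in\mathbb{N}$, let $\mathcal{O}_{k,N}$ be the set of $W\in C^1([0,\infty);\mathcal{X})$ for which there exist $0<\tau<1/N$ and $a>N\tau^{14/13}$ such that
$$\sup_{\tau\le t\le N}\big\|a^{-1}\delta_\tau^2W(t)+\cos(\pi t/\tau)\,e_k\big\|_{L^\infty(\Omega)}<\frac1N .$$
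This set is open. To see that it is dense, let $W$ be $C^2$ in time; such functions are dense. With $a=\tau^{27/26}$, put
$$W_\tau=W+\frac a4\cos(\pi t/\tau)\,e_k.$$
Since $a/\tau\to0$, we have $W_\tau\to W$ in $C^1([0,\infty);\mathcal{X})$ as $\tau\to0$. Moreover,
$$\delta_\tau^2W_\tau=-a\cos(\pi t/\tau)\,e_k+O(\tau^2)\quad\textup{on }[\tau,N].$$
Hence $W_\tau\in\mathcal{O}_{k,N}$ for small $\tau$. By Baire's theorem, $\bigcap_{k,N}\mathcal{O}_{k,N}$ is a dense $G_\delta$ set.

Let $W$ belong to this set. For each $k$ and $T$, letting $N\to\infty$ produces $\tau_n$ and $a_n$ for which $X_n$ is uniformly bounded and
$$\int_0^T|\langle\sigma,X_n\rangle|\,dt=\int_0^T|\langle\sigma,e_k\rangle|\,|\cos(\pi t/\tau_n)|\,dt+o(1)\to\frac2\pi\int_0^T|\langle\sigma,e_k\rangle|\,dt .$$
The limit is positive for some $k$, so $W$ is rough.

\subsubsection{The periodic perturbation}
The series converges in $C^1([0,\infty);\cG)$, because $\sum_n\tau_n^\beta<\infty$. In $\delta^2_{\tau_n}W$, the terms with index $m\ne n$ contribute at most
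$$C\sum_{m>n}\tau_m^{1+\beta}+C\tau_n^2\sum_{m<n}\tau_m^{\beta-1}=o(\tau_n^{1+\beta}),$$
since $\tau_{n+1}/\tau_n\to0$. Therefore, uniformly in $t$,
$$\delta_{\tau_n}^2W(t)=-4\tau_n^{1+\beta}\cos(\pi t/\tau_n)\,e_{k(n)}+o(\tau_n^{1+\beta}).$$
As $\beta<\frac1{13}$, the choice $a=4\tau_n^{1+\beta}$, with $k(n)=k$ and $n$ large, shows that $W\in\mathcal{O}_{k,N}$ for all $k$ and $N$. Hence $W$ is rough.

\subsubsection{The random perturbation}
Since $\mathbb{E}\sum_k2^{-k}\sup_{[0,T]}|B_k|<\infty$ for each $T$, almost surely $Z\in C^1([0,\infty);\cG)$. For $t\geq1$, let
$$Y(t)=\delta_1^2Z(t)=\sum_{k=1}^\infty2^{-k}e_k\int_t^{t+1}\big(B_k(s)-B_k(s-1)\big)ds .$$
The coefficients are independent, continuous, stationary Gaussian processes whose covariances tend to zero. Thus $Y$ is stationary and ergodic \cite[Chapter 14]{CFS}, and $\mathbb{E}\|Y(1)\|_{L^\infty}^2<\infty$.

By self-similarity, the process $Y_\tau(t)=\tau^{-1-\beta}\delta_\tau^2Z(t)$ has the same law as $Y(t/\tau)$. The ergodic theorem then gives, as $\tau\to0$,
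\begin{equation}\label{ergodic}
\int_\tau^T\Psi(Y_\tau(t))\,dt\to T\,\mathbb{E}\,\Psi(Y(1))\quad\textup{in probability},
\end{equation}
both for $\Psi=\|\cdot\|_{L^\infty}^2$ and for $\Psi=|\langle s,\cdot\rangle|$ with $s\in L^1(\Omega)$. We choose $\tau_n\to0$ such that, almost surely, \eqref{ergodic} holds along $\tau_n$ for the first choice of $\Psi$ and for the second with $s$ in a countable dense set, and for all rational $T$.

Let $a_n=\tau_n^{1+\beta}$, so that $\tau_n^{14/13}/a_n\to0$. On the above event, $X_n$ is bounded in $L^2(0,T;C(\Ob))$ for every $T$. Approximating $\sigma$ by step functions, we find that for all $T$ and all $\sigma\in L^2(0,T;L^1(\Omega))$,
$$\int_0^T|\langle\sigma,X_n\rangle|\,dt\to\int_0^T\mathbb{E}|\langle\sigma(t),Y(1)\rangle|\,dt=c_\beta\int_0^T\bigg(\sum_{k=1}^\infty4^{-k}\langle\sigma(t),e_k\rangle^2\bigg)^{1/2}dt,$$
where $c_\beta>0$ and the expectation is taken with $\sigma$ fixed. The limit is positive for every $\sigma$ as in Definition \ref{def rough}. Hence $Z$ is almost surely rough. \qed

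\end{document}
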